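\documentclass[a4paper]{llncs}
\usepackage{amsfonts,amsmath}
\DeclareMathOperator{\Ff}{Fact}

\newtheorem{Question}{Question}
\title{A Short Solution of the Coloring Problem for Sturmian and Episturmian Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
De Luca, Pribavkina and Zamboni proved that the factors of a Sturmian word can be colored with three colors so that the word has no monochromatic factorization, and they obtained a similar result for standard episturmian words. Wojcik and Zamboni later showed that two colors suffice for every non-periodic word. We prove this last theorem, and hence the first two, in a few lines from the definition of the lexicographic order.
\end{abstract}

\section{Introduction}

Let $s$ be an infinite word over a finite alphabet $A$, and let $\Ff^+ s$ be the set of its non-empty factors. Given a coloring of $\Ff^+ s$, a factorization $s=U_1U_2\cdots$ into non-empty finite words is \emph{monochromatic} if all the $U_i$ receive the same color. Ramsey's theorem implies that, when there are finitely many colors, some suffix of $s$ has such a factorization (see \cite[Sect.~3]{DPZ2}; the fact goes back to Sch\"utzenberger). Brown \cite{BTC} and Zamboni \cite{LQZ} independently asked what happens for $s$ itself.

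\begin{Question}\label{que}
If $s$ is aperiodic, is there a finite coloring of $\Ff^+ s$ for which $s$ has no monochromatic factorization?
\end{Question}

Here $s$ is \emph{periodic} if $s=UUU\cdots$ for a non-empty word $U$, and \emph{aperiodic} if none of its suffixes is periodic. Periodic words must be excluded, since the factorization $UUU\cdots$ is monochromatic for every coloring.

De Luca, Pribavkina and Zamboni \cite{DPZ1} answered Question~\ref{que} for Sturmian words, with $3$ colors, and for aperiodic standard episturmian words on $k$ letters, with $k+1$ colors. Both proofs proceed by descent through inverse images under morphisms. Further classes of words were treated in \cite{DPZ2,BPS}. Wojcik and Zamboni \cite{WZ} then settled the question for all non-periodic words with $2$ colors, and theirs is the simplest earlier proof that we know. They define a coloring by lexicographic comparisons, with one rule for prefixes of $s$ and another for the remaining words. Given a monochromatic factorization, they show by induction that all the products $U_1\cdots U_n$ have the same color. A second lemma, which again follows the positions of mismatches between $s$ and its suffixes, produces a non-increasing sequence of integers tending to infinity.

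In this paper we give a proof that needs neither lemma. The two-color theorem and the coloring are due to Wojcik and Zamboni. Our contribution is to observe that their two rules amount to the single comparison of $Us$ with $s$, and that in this form the inequalities can be composed. A monochromatic factorization then makes the words $s,\ U_1s,\ U_1U_2s,\ldots$ move monotonically away from $s$, although they converge to $s$. (Comparing finite words by means of associated infinite words is a familiar device in the theory of Lyndon words; see, for instance, \cite{DRR}.)

The whole argument is the proof of Theorem~\ref{thm:main}, which contains both coloring theorems of \cite{DPZ1}. For completeness we also prove, as Theorems~\ref{thm:rich} and~\ref{thm:last}, the two statements on factorizations into prefixes from which the coloring theorems were deduced there. These supplements adapt arguments from \cite{WZ} and \cite{DPZ2}, and Theorem~\ref{thm:main} does not depend on them. None of our proofs relies on a cited result. Background on Sturmian and episturmian words can be found in \cite[Chap.~2]{LO2} and \cite{DJP}.

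\section{Sturmian words and the lexicographic order}

We write $|U|$ for the length of a word $U$ and $|U|_x$ for the number of occurrences of the letter $x$ in it. A word $s\in\{a,b\}^\omega$ is \emph{Sturmian} if it is aperiodic and \emph{balanced}, the latter meaning that $|U|_a$ and $|V|_a$ differ by at most $1$ whenever $U$ and $V$ are factors of $s$ of equal length.

\begin{definition}
A factor $U$ of a Sturmian word $s$ is \emph{rich} in the letter $x$ if $|U|_x>|V|_x$ for some factor $V$ of $s$ of length $|U|$.
\end{definition}

This notion comes from \cite{DPZ1}. By balance, no factor is rich in both letters.

Fix a total order on the alphabet $A$. For distinct $s,t\in A^\omega$, we write $s<t$ if $s$ has the smaller letter at the first position where the two words differ. This is the \emph{lexicographic order}, a total order on $A^\omega$. For every finite word $W$, the definition gives at once
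\begin{equation}\label{eq:left}
s<t \quad\Longrightarrow\quad Ws<Wt.
\end{equation}

\section{Main results}

\begin{theorem}\label{thm:main}
Let $s$ be a non-periodic infinite word. There is a coloring $c:\Ff^+ s\rightarrow\{0,1\}$ for which no factorization of $s$ is monochromatic.
\end{theorem}

\begin{proof}
For a non-empty word $U$ we have $Us\neq s$, since otherwise $s=UUU\cdots$. So we may define
$$
c(U)=\begin{cases}
0 & \text{if } Us<s,\\
1 & \text{if } Us>s.
\end{cases}
$$
Suppose that $s=U_1U_2\cdots$ is monochromatic. Reversing the order on $A$ exchanges the colors, so we may assume that $s>U_ns$ for all $n\geq 1$. Applying (\ref{eq:left}) to the $n$th inequality with $W=U_1\cdots U_{n-1}$, we obtain
\begin{equation}\label{eq:chain}
s>U_1s>U_1U_2s>U_1U_2U_3s>\cdots.
\end{equation}
Say that $s$ and $U_1s$ first differ in their $m$th letter. Then every infinite word with the same first $m$ letters as $s$ is greater than $U_1s$. But $U_1\cdots U_ms$ is such a word, which contradicts (\ref{eq:chain}).
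\qed\end{proof}

Sturmian words are not periodic, so the main theorem of \cite{DPZ1} follows, with two colors in place of three.

\begin{corollary}
For every Sturmian word $s$ there is a coloring $c:\Ff^+ s\rightarrow\{0,1\}$ such that each factorization $s=U_1U_2\cdots$ has two terms with $c(U_i)\neq c(U_j)$.
\end{corollary}

The particular coloring of \cite{DPZ1} has three classes: non-prefixes, prefixes rich in $a$, and prefixes rich in $b$. The first term of a factorization is always a prefix, so the next theorem shows that this coloring works as well. The counting step is the one used in \cite[Corollary~5]{WZ}.

\begin{theorem}\label{thm:rich}
If a Sturmian word $s$ is a product $U_1U_2\cdots$ of non-empty prefixes of $s$, then some $U_i$ is rich in $a$ and some $U_j$ is rich in $b$.
\end{theorem}

\begin{proof}
Order the letters by $a<b$. By the proof of Theorem~\ref{thm:main}, some term $U=U_i$ satisfies $Us<s$. Both of these words begin with $U$, so for some word $P$ we have $Us=UPa\cdots$ and $s=UPb\cdots$. Thus $Pa$ and $UPb$ are prefixes of $s$, and
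$$UPb=PaV$$
for a factor $V$ of $s$ with $|V|=|U|$. Counting the letter $a$ on both sides gives $|U|_a=|V|_a+1$, so $U$ is rich in $a$. Exchanging the roles of the letters gives a term rich in $b$.
\qed\end{proof}

\section{The case of standard episturmian words}

A factor $U$ of $s$ is \emph{right special} if $Ux$ is a factor of $s$ for at least two letters $x$, and \emph{left special} if the same holds for $xU$. We denote the reversal of $U$ by $U^\sim$, and call $U$ a \emph{palindrome} if $U=U^\sim$. The word $s\in A^\omega$ is \emph{standard episturmian} if its set of factors is closed under reversal and its left special factors are all prefixes of $s$. In such a word, the reversal of a right special factor is therefore a left special prefix.

The coloring theorem of \cite{DPZ1} for these words is another special case of Theorem~\ref{thm:main}, with two colors in place of $k+1$.

\begin{corollary}
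For every aperiodic standard episturmian word $s$ there is a coloring $c:\Ff^+ s\rightarrow\{0,1\}$ such that each factorization $s=U_1U_2\cdots$ has two terms with $c(U_i)\neq c(U_j)$.
\end{corollary}

The coloring used in \cite{DPZ1} gives one color to the non-prefixes and colors each prefix by its last letter. We finish by checking that it also works. The idea of using palindromic prefixes is taken from \cite[Corollary~3.17]{DPZ2} and the remark following it. The lemma we need is well known, and we include a proof.

\begin{lemma}\label{lem:pal}
Let $s$ be an aperiodic standard episturmian word and $x$ a letter. There is a letter $y\neq x$ such that $Py$ is a prefix of $s$ for arbitrarily long palindromes $P$.
\end{lemma}

\begin{proof}
The word $s$ has a right special factor of each length $n\geq 1$. Otherwise any $n$ consecutive letters would determine the next one, and a repeated factor of length $n$ would give a periodic suffix. Taking reversals, we see that every prefix $Q$ is left special, so $yQ$ is a factor for some letter $y\neq x$. Since $A$ is finite, one such $y$ serves for infinitely many prefixes, and hence for all of them.

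Given a prefix $Q$, choose a suffix $yt$ of $s$ such that $t$ begins with $Q$. As $s$ is not periodic, $t\neq s$. Write $s=Pz\cdots$ and $t=Pz'\cdots$ with distinct letters $z,z'$, so that $|P|\geq|Q|$. The word $yPz$ is a factor of $s$ by the choice of $y$, and $yPz'$ is a factor because it is a prefix of $yt$. So $yP$ is right special, and $P^\sim y$ is a prefix of $s$. Since $P$ is also a prefix, $P^\sim=P$.
\qed\end{proof}

\begin{theorem}\label{thm:last}
If an aperiodic standard episturmian word $s$ is a product $U_1U_2\cdots$ of non-empty prefixes of $s$, then the $U_i$ do not all end in the same letter.
\end{theorem}

\begin{proof}
Suppose that they all end in $x$. Take a prefix $Py$ as in Lemma~\ref{lem:pal}, with $y\neq x$ and $|P|\geq|U_1|$. Write $P=U_1\cdots U_nV$, where $n\geq 1$ and $V$ is a proper, possibly empty, prefix of $U_{n+1}$. Then $Vy$ is a prefix of $U_{n+1}$, and hence of $s$. On the other hand, the palindrome $P$ ends in $xV$, so $V^\sim x$ is a prefix of $s$. These two prefixes have the same length, which gives $x=y$, a contradiction.
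\qed\end{proof}

\end{document}
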